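\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tam}{\mathrm{Tam}_E}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
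\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cha}{char}

\begin{document}
\title{On Kurihara's refined conjecture and the minors of a matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Castella and Sano that the refined Kurihara conjecture for an elliptic curve over $\Q$, at a prime of any reduction type, is equivalent to Kato's Main Conjecture. The structure theory of Kolyvagin systems, the twists by characters close to the trivial one, and the reciprocity law for derived classes are replaced by a computation with the minors of a matrix presenting Galois cohomology. The computation gives the divisibility index of the Kurihara numbers whether or not the Main Conjecture holds.
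\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kurihara \cite{Kur14b} conjectured that certain sums of modular symbols attached to an elliptic curve are not all divisible by $p$ when the Tamagawa numbers are prime to $p$. Kim \cite{Kim} refined this to a formula for their least valuation. Extending \cite{BCGS}, Castella and Sano \cite[Thm.~1]{CS} proved that the refined conjecture is equivalent to the cyclotomic Iwasawa Main Conjecture. We reprove their theorem, under the same hypotheses, by writing the Mazur--Tate element as a multiple of a determinant and reading off one of its coefficients.

\subsection{Main results}

\subsubsection{Kurihara numbers}

Let $E/\Q$ be an elliptic curve with conductor $N$, newform $f=\sum a_nq^n$, N\'eron differential $\omega_E$ and real period $\Omega_E^+$. Write $c_q$ for its Tamagawa number at a prime $q$, and $\Tam=\prod_qc_q$. Throughout, $p>3$ is a prime such that
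\begin{equation}\label{hyp}\tag{hyp}
\text{$G_\Q\to{\rm Aut}(E[p])$ is onto, and a parametrization $X_0(N)\to E$ has Manin constant prime to $p$.}
\end{equation}
The modular symbols $[a/n]={\rm Re}\bigl(2\pi i\int_\infty^{a/n}f(z)dz\bigr)/\Omega_E^+$ with $(n,N)=1$ then lie in $\Z_{(p)}$ (see \cite[\S3]{Ste}).

Let $\cL$ be the set of primes $\ell\nmid N$ for which $I_\ell=(\ell-1,a_\ell-2)\Z_p$ is a proper ideal, and let $\cN$ be the set of their squarefree products, including $1$. For $n\in\cN$ let $\nu(n)$ be the number of prime factors of $n$, and put $I_n=\sum_{\ell\mid n}I_\ell$. Fix primitive roots $\eta_\ell$ modulo $\ell$, with discrete logarithms $\log_\ell$. The \emph{Kurihara numbers} are
\[
\delta_n=\sum_{a\in(\Z/n)^\times}[a/n]\prod_{\ell\mid n}\log_\ell(a)\ \in\ \Z_p/I_n .
\]
Let $\sM(n)$ be the $p$-adic valuation of $\delta_n$, taken to be $\infty$ if $\delta_n=0$. By the functional equation \cite[\S1.6]{MT}, a nonzero $\delta_n$ has $(-1)^{\nu(n)}$ equal to the root number $\epsilon$ of $E$. One sets
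\[
\sM_r=\min\{\sM(n): n\in\cN,\ \nu(n)=r\},\qquad
\sM_\infty(\boldsymbol\delta)=\lim_{r\to\infty,\ (-1)^r=\epsilon}\sM_r .
\]
The existence of the limit will follow from the proof.

\subsubsection{The Main Conjecture}

Let $\Q_\infty=\bigcup_k\Q_k$ be the cyclotomic $\Z_p$-extension, $\Gamma$ its Galois group, $\Lambda=\Z_p[[\Gamma]]$ and $T=T_pE$. Put $\mathbf{H}^i=\rH^i(\Z[1/Np],T\otimes\Lambda)$. Let $y_1\in\mathbf{H}^1$ be Kato's class multiplied by the Euler factors at the primes $q\mid N$, $q\neq p$ (see \S\ref{sss:kato}). The modules $\mathbf{H}^1/\Lambda y_1$ and $\mathbf{H}^2$ are torsion, so the equality
\begin{equation}\label{eq:lambda}
\cha_\Lambda(\mathbf{H}^1/\Lambda y_1)=\lambda\cdot\cha_\Lambda(\mathbf{H}^2)
\end{equation}
defines an element $\lambda$ of the fraction field of $\Lambda$, up to $\Lambda^\times$. The Main Conjecture \cite[Conj.~12.10]{Kato} asserts that $\lambda\in\Lambda^\times$. So does the determinantal version stated in \cite{CS}, as we recall in \S\ref{ss:matrices}.

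\subsubsection{Results}

\begin{thmintro}[Castella--Sano]\label{thmA}
Let $p>3$ satisfy \eqref{hyp}. Then $\sM_\infty(\boldsymbol\delta)=\ord_p(\Tam)$ if and only if the Main Conjecture holds for $E$ over $\Q_\infty$.
\end{thmintro}

Both implications come from one formula. Write $x(\one)$ for the value of $x$ at the trivial character.

\begin{thmintro}\label{thmB}
Let $p>3$ satisfy \eqref{hyp}. Then $\lambda\in\Lambda$, and
\[
\sM_\infty(\boldsymbol\delta)=\ord_p(\Tam)+\ord_p\lambda(\one)\quad\text{in $\Z_{\geq0}\cup\{\infty\}$.}
\]
More precisely, every $\sM_r$ is at least the right-hand side, and equality holds for $r=s,s+2,s+4,\dots$, where $s=\dim_{\bF_p}\Sel_p(E/\Q)$.
\end{thmintro}

\subsection{Outline of the proof}

Let $\Q(n)$ be the largest $p$-extension of $\Q$ in $\Q(\mu_n)$, and $G_n$ its Galois group. The Iwasawa cohomology of $T$ over $\Q(n)\Q_\infty$ is computed by a $d\times(d+1)$ matrix $A$ over $\Lambda[G_n]$. Kato's class is $\lambda_n$ times the vector of maximal minors of $A$, where $\lambda_n$ lifts $\lambda$. There are three steps.
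\begin{itemize}
\item[(A)] The element $\lambda_n$ is integral (Theorem~\ref{thm:int}). Its product with any maximal minor is integral by definition. Adding one prime to $n$ borders $A$ by a row and a column, and this lets us pass to smaller and smaller minors.
\item[(B)] Pairing with a point of the formal group adds a row to $A$. Up to Euler factors, the Mazur--Tate element is $\lambda_n$ times the determinant of the resulting square matrix $B$. The cokernel of $B$ maps onto an explicit sum of local groups, and this shows that $\lambda(\one)\Tam$ divides every $\delta_n$ (Proposition~\ref{prop:lower}).
\item[(C)] For suitable $n$, the coefficient of $\det B$ that gives $\delta_n$ is the order of a Selmer group, and the divisibility is sharp (Proposition~\ref{prop:upper}).
\end{itemize}
Besides standard facts on elliptic curves and Galois cohomology, we use Kato's Euler system with its reciprocity law, and the classical Euler system divisibility with $p$ inverted. These are stated in \S\ref{sss:kato}.

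\subsection{Comparison to previous works}

\subsubsection{On the refined Kurihara conjecture}

The proof in \cite{CS}, following \cite{BCGS}, specializes the $\Lambda$-adic Kolyvagin system of Kato at a character close to $\one$. It applies the structure theorem and the integral $\Lambda$-adic bound of Mazur--Rubin \cite{MR}, returns to $\one$ by a rigidity argument, and reaches $\delta_n$ through Kim's reciprocity law for derived classes \cite{Kim}. None of these steps is needed here. In particular we never meet the factor $\#E(\Q_p)[p^\infty]$ of that law, which can vanish modulo $I_n$. The idea of using the determinantal form of the Main Conjecture for this problem is due to \cite{CS}. That paper also proves an analogue for Heegner points, which we do not treat.

Sakamoto and Kurihara \cite[Thm.~1.4]{SK} give a second proof of the formula for the divisibility index of Kato's Kolyvagin system, for general representations, using the theory of higher rank Kolyvagin and Stark systems and character twists. For good $p$, they study the $\delta_n$ and their divisibility by $\Tam$ through Kolyvagin systems of rank $0$ in \cite{KS}.

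\subsubsection{On the ingredients}

The vectors of maximal minors form the basic Euler system of Burns--Sano \cite{BS}. The statement in (A) is not new: results of this kind, in much greater generality, are due to Bullach--Burns \cite{BB} and Sakamoto--Kurihara \cite[Thm.~1.1]{SK}. As in \cite{SK}, we first invert $p$ and apply Rubin's bound. Those papers then rely on an equivariant theory of Kolyvagin systems, and our main contribution is to replace it by the short induction of \S\ref{ss:int}. The congruence \eqref{eq:fs} used there is a matrix form of Kolyvagin's finite--singular relation.

Pairing Kato's classes with local points to get Mazur--Tate elements goes back to Kurihara \cite{Kur02}. So do the description of $\delta_n$ as a coefficient and its link with higher Fitting ideals \cite{Kur14a}. Bullach and Honnor \cite{BH} combine such a pairing with \cite{BB} to place Mazur--Tate elements in Fitting ideals of Selmer groups, and (B) is close in spirit to their argument. Lemmas~\ref{lem:cheb} and \ref{lem:kill} are standard (compare \cite[\S\S3.6, 4.1]{MR}); we include their proofs.

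\section{Kato's Euler system}

\subsection{Preliminaries}

\subsubsection{Kato's classes}\label{sss:kato}

For squarefree $n$ prime to $Np$, put $U_n={\rm Spec}\,\Z[1/Npn]$, $\Lambda_n=\Lambda[G_n]$ and $\bT_n=T\otimes\Lambda_n$. The ring $\Lambda_n$ is local, and $g\in G_\Q$ acts on it by the inverse of its image in $\Gamma\times G_n$. Let $\sigma_a$ raise roots of unity to the power $a$. For a prime $q$ put
\[
P_q=1-a_qq^{-1}\sigma_q^{-1}+q^{-1}\sigma_q^{-2},
\]
omitting the last term if $q\mid N$. This makes sense for any abelian extension unramified at $q$. We identify $G_n$ with $\prod_{\ell\mid n}G_\ell$, and for $\ell\mid n$ we regard $\sigma_\ell$ and $P_\ell$ as elements of $\Lambda_{n/\ell}\subset\Lambda_n$.

The module $\Lambda_n/p^k$ is a successive extension of copies of the domain $\Lambda/p$. Hence:
\begin{equation}\label{eq:reg}
\text{an element of $\Lambda_n$ with nonzero image in $\Lambda/p$ is a non-zero-divisor modulo every $p^k$.}
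\end{equation}
This applies to $P_q$ for $q\ne p$.

Under \eqref{hyp}, Kato \cite{Kato} provides classes $z_n\in\rH^1(U_n,\bT_n)$ with the following properties. As in \cite{CS,Kim}, we normalize them as in \cite[Thm.~6.1]{Kataoka}.
\begin{itemize}
\item[(K1)] The image of $z_{n\ell}$ in $\rH^1(U_{n\ell},\bT_n)$ is $P_\ell z_n$.
\item[(K2)] Let $z$ be the image of $z_n$ in $\rH^1(K,T)$, where $K=\Q(n)\Q_k$. Then $\exp^*_{\omega_E}(z)\in K$, and for each character $\chi$ of $\Gal(K/\Q)$,
\[
\sum_\sigma\chi(\sigma)\,\sigma\exp^*_{\omega_E}(z)=L^{\{np\}}(E,\chi,1)/\Omega_E^+ .
\]
The superscript means that the Euler factors at primes dividing $np$ are removed.
\item[(K3)] Let $\chi$ be a character of $G_n$ of conductor $m$. Consider the principal ideal domain $D_\chi=\Z_p[\chi][[\Gamma]][1/p]$ as a $\Lambda_n$-algebra through $\chi$. Then the kernel of
\[
\rH^2(U_n,T\otimes D_\chi)\to\bigoplus_{q\mid Npn}\rH^2(\Q_q,T\otimes D_\chi)
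\]
is torsion, and its characteristic ideal divides the nonzero class $\chi(z_m)\in\rH^1(U_n,T\otimes D_\chi)$.
\end{itemize}
In (K3), the class is nonzero by (K2) and \cite{Roh}. The rest is the Euler system bound \cite[Thms.~2.3.2, 2.3.4]{Rubin} for the twisted system of \cite[Prop.~2.4.2]{Rubin}; compare \cite[Thm.~12.5]{Kato}. Its hypotheses hold because the image of $G_\Q$ in ${\rm Aut}(T)$ contains the perfect group ${\rm SL}_2(\Z_p)$ by \cite[IV.3.4, Lem.~3]{Serre}, and hence so does the image of $G_K$ for every abelian $K/\Q$.

We put $y_n=z_n\prod_{q\mid N,\,q\neq p}P_q$.

\subsubsection{Auxiliary primes}\label{sss:primes}

Fix a basis of $T$, let $\tau=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and identify $E[p^k]/(\tau-1)$ with $\Z/p^k$. Let $\cL_k\subset\cL$ be the set of primes $\ell\nmid Np$ having a Frobenius element that acts on $E[p^k]$ as $\tau$. For such $\ell$ we have $I_\ell\subset p^k\Z_p$.

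\begin{lemma}\label{lem:cheb}
Let $K/\Q$ be finite abelian, $H\subset\rH^1(K,E[p^k])$ a finite subgroup, and $x\in\Hom(H,\Z/p^k)$. Infinitely many $\ell\in\cL_k$ have a Frobenius element $\Fr_\ell\in G_K$ which acts on $E[p^k]$ as $\tau$ and satisfies $c(\Fr_\ell)=x(c)$ in $E[p^k]/(\tau-1)$ for all $c\in H$.
\end{lemma}

\begin{proof}
Let $L=K(E[p^k])$. As $-1\in\Gal(L/K)$, restriction to $G_L$ is injective on $H$. For $c\neq0$ the group $c(G_L)$ is thus nonzero and stable under ${\rm SL}_2(\Z_p)$. It therefore contains $E[p]$, and does not lie in $(\tau-1)E[p^k]$. So the evaluation homomorphism $G_L\to\Hom(H,\Z/p^k)$ is onto. Choose $g\in G_K$ acting as $\tau$. Since $c(hg)=c(h)+c(g)$ for $h\in G_L$, evaluation at some $hg$ equals $x$. Now apply Chebotarev's theorem to the degree one primes of $K$.
\end{proof}

For $\ell\in\cL_k$, let $\psi_\ell:G_\Q\to\Z/p^k$ be the character $\sigma_a\mapsto\log_\ell(a)$. One has
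\[
\rH^1(\Q_\ell,E[p^k])=\rH^1_{\rm ur}\oplus\rH^1_{\rm tr},
\]
where $\rH^1_{\rm tr}=\psi_\ell\cup\rH^0(\Q_\ell,E[p^k])$ consists of the \emph{transverse} classes, those that vanish over $\Q_\ell(\mu_\ell)$. Each summand is cyclic of order $p^k$ and is its own annihilator for the Tate pairing \cite[\S\S1.2--1.3]{MR}. By local duality,
\begin{equation}\label{eq:cup}
\text{$c\mapsto\psi_\ell\cup c$ has kernel $\rH^1_{\rm tr}$ and maps $\rH^1_{\rm ur}$ isomorphically onto $\rH^2(\Q_\ell,E[p^k])$.}
\end{equation}
Finally, for $\ell\in\cL$ we put $X_\ell=\sigma_{\eta_\ell}-1\in\Z_p[G_\ell]$.

\subsection{The Main Conjecture in terms of minors}\label{ss:matrices}

Let $n\in\cN$. The complex $C_n=\RG(U_n,\bT_n)$ is perfect and commutes with base change \cite[Prop.~1.6.5]{FK}. The groups $\rH^i(U_n,E[p])$ vanish for $i\neq1,2$, and $\dim\rH^1=\dim\rH^2+1$ by the Euler characteristic formula. So $C_n$ is isomorphic to a complex
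\[
\Lambda_n^{d+1}\xrightarrow{\ A\ }\Lambda_n^d
\]
in degrees $1$ and $2$, which we call a \emph{presentation}. Up to change of bases, every presentation is the sum of the minimal one and an identity matrix. Since invertible matrices lift, a presentation over a nonzero quotient of $\Lambda_n$ lifts to one over $\Lambda_n$.

Define the column $\Delta_n$ of signed maximal minors of $A$ by
\[
v\Delta_n=\det\begin{pmatrix}A\\v\end{pmatrix}\quad\text{for every row $v$.}
\]
It lies in $\ker A=\rH^1(C_n)$, and up to a unit it does not depend on the presentation. We need two standard descriptions of what happens when a prime $\ell\nmid n$ in $\cL$ is added.

\emph{The Gysin triangle.} The cone of $C_n\to\RG(U_{n\ell},\bT_n)=C_{n\ell}\otimes^{\mathbf L}\Lambda_n$ is the complex $1-\Fr_\ell:\bT_n(-1)\to\bT_n(-1)$ in degrees $1$ and $2$. On $\rH^2$, the map to the cone is localization at $\ell$. Hence $C_{n\ell}$ has a presentation whose reduction modulo $X_\ell$ is
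\begin{equation}\label{eq:gysin}
\begin{pmatrix}1-\Fr_\ell&0\\ *&A\end{pmatrix},\quad\text{and then}\quad
\Delta_{n\ell}\equiv\begin{pmatrix}0\\P_\ell\Delta_n\end{pmatrix},\quad
y_{n\ell}\equiv\begin{pmatrix}0\\P_\ell y_n\end{pmatrix}\pmod{X_\ell},
\end{equation}
by $\det(1-\Fr_\ell)=P_\ell$ and (K1). If $\ell\in\cL_k$, the $2\times2$ block $1-\Fr_\ell$ has a unit entry, so it can be replaced by the $1\times1$ block $P_\ell$.

\emph{The Bockstein map.} Let $\ell\in\cL_k$, and let $R$ be a quotient of $\Lambda_n/p^k$. Suppose that a presentation of $C_{n\ell}$ becomes $A_0+X_\ell A_1$ over $R[X_\ell]/(X_\ell^2)$. Then
\begin{equation}\label{eq:bock}
A_1c=\pm\,\psi_\ell\cup c\ \text{ in }\rH^2(U_{n\ell},T\otimes R),\quad\text{for }c\in\ker A_0=\rH^1(U_{n\ell},T\otimes R).
\end{equation}
Indeed, both sides compute the connecting map of the extension $T\otimes R[X_\ell]/(X_\ell^2)$ of $T\otimes R$ by itself.

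\begin{prop}\label{prop:rat}
The $\Lambda$-module $\rH^2(C_n)$ is torsion, and $y_n=\lambda_n\Delta_n$ for a unique $\lambda_n\in\Lambda_n[1/p]$. The image of $\lambda_n$ in $\Lambda[1/p]$ is $\lambda$ up to $\Lambda^\times$.
\end{prop}

\begin{proof}
The ring $\Lambda_n[1/p]$ is a product of rings $D_\chi$. Fix $\chi$, of conductor $m$. By local duality, $\rH^2(\Q_q,T\otimes D_\chi)$ is the module of $G_{\Q_q}$-coinvariants of $T(-1)\otimes D_\chi$. It is zero for $q\mid m$, and has characteristic ideal $(\chi(P_q))$ for $q\nmid mp$.

It is also zero for $q=p$, because $E$ has finite $p$-power torsion over the localization of $\Q(n)\Q_\infty$ at a prime above $p$. For potentially good reduction this is Imai's theorem \cite{Imai}. Otherwise the Tate curve shows that the only $G_{\Q_p}$-stable line in $T[1/p]$ is an at most quadratic twist of $\Q_p(1)$. As $p>3$, this line is not fixed over any pro-$p$ extension.

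By (K1), $\chi(y_n)=\chi(z_m)\prod_{q\mid Nn/m,\,q\neq p}\chi(P_q)$. So (K3) shows that $\coker\chi(A)$ is torsion and that its characteristic ideal divides $\chi(y_n)$. By the Smith normal form, $\chi(\Delta_n)$ is a generator of this ideal times a basis of $\ker\chi(A)$. This gives $\lambda_n$. The same normal form at each height one prime of $\Lambda$ shows that $\lambda_1$ satisfies \eqref{eq:lambda}. Finally, \eqref{eq:gysin} and \eqref{eq:reg} show that $\lambda_{n\ell}$ maps to $\lambda_n$ up to $\Lambda_n^\times$.
\end{proof}

Over the fraction field of $\Lambda$, the canonical isomorphism from $\det^{-1}C_1$ to $\rH^1(C_1)$ sends the standard $\Lambda$-basis to $\pm\Delta_1$. The Main Conjecture as stated in \cite[\S2.2]{CS}, namely that $y_1$ is the image of a $\Lambda$-basis, is therefore the assertion $\lambda\in\Lambda^\times$.

\subsection{Integrality}\label{ss:int}

\begin{thm}\label{thm:int}
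For every $n\in\cN$ we have $\lambda_n\in\Lambda_n$.
\end{thm}

We first describe the rows and columns by which a presentation $A$ of $C_n$ can be bordered. For $k\geq1$ put $K=\Q(n)\Q_k$ and $R_k=(\Z/p^k)[\Gal(K/\Q)]=\Lambda_n/\fa_k$. Let
\[
H_k=\rH^1(U_n,T\otimes R_k)=\ker(A:R_k^{d+1}\to R_k^d),
\]
which is a subgroup of $\rH^1(K,E[p^k])$ by Shapiro's lemma. Pontryagin duals $(-)^\vee$ carry the contragredient action. A character $x\in H_k^\vee$ determines:
\begin{itemize}
\item a column $u(x)$ modulo the columns of $A$, namely its image under the Poitou--Tate map $H_k^\vee\to\rH^2(U_n,T\otimes R_k)$ given by the Weil pairing;
\item a row $v(x)$ modulo the rows of $A$, namely the $R_k$-linear form $c\mapsto\sum_\sigma x(\sigma^{-1}c)\sigma$ on $H_k$. Here we use that $R_k$ is self-injective.
\end{itemize}
In the limit we get maps $u$ and $v$ from $\mathfrak X=\varprojlim H_k^\vee$ to $\coker A$ and $\coker A^t$. The map $v$ is bijective, and the image of $u$ is the kernel of $\rH^2(C_n)\to\bigoplus_{q\mid Npn}\rH^2(\Q_q,\bT_n)$.

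Call a pair $(u,v)$, formed by a column and a row over $\Lambda_n$, \emph{admissible} if it represents $(u(x),v(x))$ for some $x\in\mathfrak X$. The admissible pairs form a $\Z_p$-module. Replacing $x$ by $\gamma x$, for $\gamma$ a topological generator of $\Gamma$, shows that this module is stable under $(u,v)\mapsto(\gamma u,\gamma^{-1}v)$.

\begin{lemma}\label{lem:border}
Let $(u,v)$ be admissible and $k\geq1$. There are a prime $\ell\nmid n$ in $\cL_k$ with $P_\ell\in\fa_k$, and a presentation
\[
A'=\begin{pmatrix}P_\ell+Xw&Xv'\\u'&\tilde A\end{pmatrix},\qquad X=X_\ell,\quad\tilde A\equiv A\pmod X,
\]
of $C_{n\ell}$, such that the congruences in \eqref{eq:gysin} hold and $(u',v')\equiv(t_1u,t_2v)$ modulo $(\fa_k,X)$ for some $t_1,t_2\in\Lambda_n^\times$.
\end{lemma}

\begin{proof}
Let $x\in H_k^\vee$ correspond to $(u,v)$, and choose $\ell\nmid n$ by Lemma~\ref{lem:cheb}. It splits in $K$, so $P_\ell=1-2+1=0$ in $R_k$. The Gysin triangle gives a presentation of the stated shape. We identify $u'$ and $v'$ over $R_k$.

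For $c\in H_k$, formula \eqref{eq:bock} shows that $\pm v'c$ is the localization of $\psi_\ell\cup c$ in $\rH^2(\Q_\ell,T\otimes R_k)\cong R_k$. By \eqref{eq:cup}, this is a fixed unit times $c(\Fr_\ell)\in(T\otimes R_k)/(\tau-1)=R_k$. The $R_k$-linear form $c\mapsto c(\Fr_\ell)$ has identity coefficient $x$, so it equals $v(x)$.

The class of $u'$ generates the image of the connecting map $\rH^0(\bF_\ell,T(-1)\otimes R_k)\to\rH^2(U_n,T\otimes R_k)$ of the Gysin triangle. Under Artin--Verdier duality \cite[II.2--3]{Milne}, this map is dual to restriction from compactly supported $\rH^1$ to the primes above $\ell$. So up to sign it is the composite
\[
\Bigl(\bigoplus_{\mathfrak l\mid\ell}\rH^1_{\rm ur}(K_{\mathfrak l},E[p^k])\Bigr)^\vee\to H_k^\vee\xrightarrow{\ u\ }\rH^2(U_n,T\otimes R_k).
\]
The first arrow has image $R_kx$. Thus $u'$ and $u(x)$ generate the same module over the local ring $R_k$, and so differ by a unit.

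This proves the last congruence modulo the columns and rows of $A$. To conclude, add to the first column of $A'$ a combination of the other columns, and to the first row $X$ times a combination of the other rows. These operations preserve the shape of $A'$ and the congruences in \eqref{eq:gysin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Let $\fd_n=\{a\in\Lambda_n:a\lambda_n\in\Lambda_n\}$. The Fitting ideal $\Fitt_i\rH^2(C_n)$ is generated by the minors of $A$ of size $d-i$, and is the unit ideal for $i\geq d$. So it suffices to prove, by induction on $i$, that
\[
\Fitt_i\rH^2(C_n)\subset\fd_n\quad\text{for all $n\in\cN$.}
\]
For $i=0$ this says that $y_n$ has coordinates in $\Lambda_n$. Assume it for $i$, and fix $n$ and $A$ with $d>i$. Let $S$ be a square submatrix of $A$ of size $d-i$, and put
\[
\beta(u,v)=v_S\adj(S)\,u_S ,
\]
where $u_S$ and $v_S$ are the parts of $u$ and $v$ in the rows and columns of $S$. Every minor of size $d-i-1$ is, up to sign, an entry of some $\adj(S)$. So we must show that $\beta$ takes all its values in $\fd_n$.

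\emph{Step 1: admissible pairs.} Let $(u,v)$ be admissible, let $k\geq1$, and take $A'$ from Lemma~\ref{lem:border}. As $p$ is odd and $p^k$ divides $\#G_\ell$, the ring $(\Lambda_n/p^k)[X]/(X^3)$ is a quotient of $\Lambda_{n\ell}$.

Let $(c',c)$ be either $(y_{n\ell},y_n)$ or $(\Delta_{n\ell},\Delta_n)$. By \eqref{eq:gysin}, the first coordinate of $c'$ has the form $c'_1=aX+O(X^2)$ in this quotient. The coefficient of $X$ in the first entry of $A'c'=0$ is $P_\ell(a+v'_0c)$, where $v'_0$ is $v'$ modulo $X$. We may cancel $P_\ell$ by \eqref{eq:reg}. Thus
\begin{equation}\label{eq:fs}
c'_1=-t_2(vc)X+O(X^2)\quad\text{in }R_k[X]/(X^3).
\end{equation}

Let $h$ be the minor of $A'$ obtained by bordering $S$ with the first row and column. It has size $d+1-i$, so $g=\lambda_{n\ell}h$ lies in $\Lambda_{n\ell}$ by the induction hypothesis for $n\ell$. Modulo $X$ we have $g=P_\ell\lambda_n\det S$, which lies in $\fa_k$ by the induction hypothesis for $n$. So in $R_k[X]/(X^3)$,
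\[
g=g_1X+O(X^2),\qquad h=\bigl(w\det S-t_1t_2\beta(u,v)\bigr)X+O(X^2).
\]
Compare the coefficients of $X^2$ in the first coordinate of $h\,y_{n\ell}=g\,\Delta_{n\ell}$. By \eqref{eq:fs},
\[
\bigl(w\det S-t_1t_2\beta(u,v)\bigr)\,vy_n=g_1\,v\Delta_n\quad\text{in }R_k.
\]
Since $(\det S)y_n\in\Lambda_n\Delta_n$, it follows that $\beta(u,v)\,vy_n\in(v\Delta_n)+\fa_k$. Ideals of $\Lambda_n$ are closed and $k$ is arbitrary, so
\[
\beta(u,v)\lambda_n\cdot v\Delta_n\in\Lambda_n\cdot v\Delta_n .
\]
Hence $\beta(u,v)\in\fd_n$ if $v\Delta_n$ is a non-zero-divisor.

Some admissible pair $(u_0,v_0)$ satisfies this last condition, because $\rH^2(C_n)$ is $\Lambda$-torsion and every row occurs in an admissible pair. As $\Lambda_n$ embeds in a finite product of domains, so does $(u+tu_0,v+tv_0)$ for all but finitely many $t\in\Z_p$. Letting $t\to0$ gives $\beta(u,v)\in\fd_n$ for every admissible pair.

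\emph{Step 2: arbitrary pairs.} Let $(u_1,v_1)$ and $(u_2,v_2)$ be admissible. Apply Step 1 to their sum, and then do the same with $(\gamma u_1,\gamma^{-1}v_1)$ in place of $(u_1,v_1)$. We find
\[
\beta(u_1,v_2)+\beta(u_2,v_1)\in\fd_n,\qquad\gamma\beta(u_1,v_2)+\gamma^{-1}\beta(u_2,v_1)\in\fd_n ,
\]
and so $(\gamma^2-1)\beta(u_1,v_2)\in\fd_n$. Here $v_2$ can be any row. The groups $\rH^2(\Q_q,\bT_n)$ with $q\mid Npn$ are finitely generated over $\Z_p$, since $q$ is finitely decomposed in $\Q_\infty$. They are thus killed by some $\mu\in\Lambda\smallsetminus p\Lambda$, and $u_1$ can be $\mu$ times any column. Therefore $\mu(\gamma^2-1)\lambda_n\beta(u,v)\in\Lambda_n$ for all $u$ and $v$. As $\lambda_n\in\Lambda_n[1/p]$, we conclude from \eqref{eq:reg} that $\lambda_n\beta(u,v)\in\Lambda_n$.
\end{proof}

\section{Kurihara numbers}

\subsection{Preliminaries}

Let $n\in\cN$, and put $r=\nu(n)$, $F=\Q(n)$, $F_q=F\otimes\Q_q$ and $R=\Z_p[G_n]$. From now on $A$, $\Delta_n$, $z_n$, $y_n$ and $\lambda_n$ denote the images of these objects under the map $\Lambda_n\to R$ that kills $\Gamma$. We write $\sim$ for equality up to a unit.

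\subsubsection{Mazur--Tate elements}

Consider the quotient
\[
\bar R=(\Z_p/I_n)[X_\ell:\ell\mid n]/(X_\ell^2:\ell\mid n)
\]
of $R$, and its ideal $J$ generated by the $X_\ell$. Then $J^r$ is generated by $X_n=\prod_{\ell\mid n}X_\ell$, and $J^{r+1}=0$. For $\ell\mid n$, the image of $P_\ell$ in $\bar R$ is $(1-\sigma_\ell^{-1})^2\in J^2$.

Let $\theta_n=\sum_{a\in(\Z/n)^\times}[a/n]\sigma_a\in R$. Since $\sigma_a=\prod_{\ell\mid n}(1+\log_\ell(a)X_\ell)$ in $\bar R$, the coefficient of $X_n$ in $\theta_n$ is $\delta_n$. We adjust $\theta_n$ so that its Euler factors match those of (K2), by a familiar device (compare \cite[\S9.6]{Rubin}). Put
\[
\Theta_n=\sum_{m\mid n}\theta_m\prod_{\ell\mid n/m}\ell^{-1}(\sigma_\ell^{-1}-a_\ell)\,\mathrm{N}_\ell,\qquad
\mathrm{N}_\ell=\sum_{j=0}^{\ell-2}(1+X_\ell)^j .
\]
Each $\mathrm{N}_\ell$ vanishes in $\bar R$, so $\Theta_n=\theta_n$ in $\bar R$.

Let $\chi$ be a character of $G_n$, with conductor $m_0$ and primitive Gauss sum $g(\chi)$. By \cite[\S\S1.3--1.4]{MT}, for $m_0\mid m\mid n$,
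\[
\chi(\theta_m)=g(\chi)\frac{L(E,\bar\chi,1)}{\Omega_E^+}\prod_{\ell\mid m/m_0}\bigl(a_\ell-\chi(\ell)-\bar\chi(\ell)\bigr).
\]
The terms of $\Theta_n$ with $m_0\nmid m$ are killed by $\chi$. For $\ell\mid n/m_0$ we have
\[
\bigl(a_\ell-\chi(\ell)-\bar\chi(\ell)\bigr)+(1-\ell^{-1})(\bar\chi(\ell)-a_\ell)=-\chi(\ell)\chi(P_\ell).
\]
Let $\xi$ be the trace of $e^{2\pi i/n}$ to $F$, so that $\sum_\sigma\chi(\sigma)\sigma\xi=g(\chi)\prod_{\ell\mid n/m_0}(-\chi(\ell))$. Summing over $m$ gives
\begin{equation}\label{eq:Theta}
\chi(\Theta_n)=\Bigl(\sum_{\sigma\in G_n}\chi(\sigma)\sigma\xi\Bigr)\frac{L^{\{n\}}(E,\bar\chi,1)}{\Omega_E^+}.
\end{equation}

\subsubsection{Transverse Selmer groups}

Suppose that the prime factors of $n$ lie in $\cL_k$. For $j\leq k$, let $\Sel^{(n)}(E[p^j])$ be the group of classes in $\rH^1(\Q,E[p^j])$ that are transverse at the primes dividing $n$ and lie in the local Kummer image elsewhere. Recall that $s=\dim\Sel^{(1)}(E[p])$.

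\begin{lemma}\label{lem:kill}
Let $k\geq1$ and $r\in\{s,s+2,s+4,\dots\}$. Then $\Sel^{(n)}(E[p^k])=0$ for some product $n$ of $r$ distinct primes in $\cL_k$.
\end{lemma}

\begin{proof}
The map $\rH^1(-,E[p])\to\rH^1(-,E[p^k])[p]$ is bijective over $\Q$. It is injective over $\Q_\ell(\mu_\ell)$ for $\ell\in\cL_k$, because $p:E[p^k]\to E[p^{k-1}]$ is onto on $\tau$-invariants. The Kummer condition means vanishing in $\rH^1(\Q_q,E)$. Hence the $p$-torsion of $\Sel^{(n)}(E[p^k])$ is $V_n=\Sel^{(n)}(E[p])$, and it suffices to make $V_n$ vanish.

Let $\ell\nmid n$ lie in $\cL_k$, and drop the condition at $\ell$ from the definition of $V_n$. By Poitou--Tate duality, the image of the resulting group in the plane $\rH^1(\Q_\ell,E[p])$ is its own annihilator. The Tate pairing on this plane is symmetric, so its only isotropic lines are $\rH^1_{\rm ur}$ and $\rH^1_{\rm tr}$. It follows that $\dim V_{n\ell}=\dim V_n-1$ if $V_n$ has nonzero localization at $\ell$, and $\dim V_{n\ell}=\dim V_n+1$ otherwise. By Lemma~\ref{lem:cheb}, the first case can be arranged whenever $V_n\neq0$. So we can reach $V_n=0$ with $s$ primes, and again after each further two.
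\end{proof}

\subsection{Descent computations}

Write $E_1\subset E_0\subset E$ for the usual filtration on local points. Let $Q_q$ be the $p$-part of the finite group $E(F_q)/E_1(F_q)$, and put
\[
\cE=\prod_{q\mid Np}qP_q\in R .
\]
This is a non-zero-divisor, since no Euler polynomial vanishes at $s=1$. As $qP_q(\one)=\#\widetilde E_{\rm ns}(\bF_q)$, we have
\begin{equation}\label{eq:index}
\cE(\one)\,\Tam=\prod_{q\mid Np}[E(\Q_q):E_1(\Q_q)].
\end{equation}
The element $\xi$ generates a normal integral basis of $F$, because $n$ is squarefree. As $p$ is unramified in $F$, the formal logarithm identifies $E_1(F_p)$ with $p\mathcal O_F\otimes\Z_p$. So $E_1(F_p)$ is free over $R$ on the point $e$ with $\log_{\omega_E}(e)=p\xi$.

Cup product with $e$ defines a morphism $\RG(U_n,T\otimes R)\to R[-1]$. On $\rH^1$ it is $z\mapsto\sum_\sigma\langle z,\sigma e\rangle\sigma$, where $\langle\,,\rangle$ is the Tate pairing over $F_p$. Represent this morphism by a row $b$, and form the square matrix
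\[
B=\begin{pmatrix}A\\b\end{pmatrix}.
\]

\begin{lemma}\label{lem:B}
We have $\cE\,\Theta_n\sim\lambda_n\det B$ in $R$, and $\coker B$ maps onto $\bigoplus_{q\mid Npn}Q_q^\vee$.
\end{lemma}

\begin{proof}
Up to a fixed sign, $\langle z,\sigma e\rangle={\rm Tr}_{F_p/\Q_p}\bigl(\exp^*_{\omega_E}(z)\cdot p\,\sigma\xi\bigr)$; see \cite[\S3.5]{Rubin}. So for every character $\chi$,
\[
\chi(bz_n)=\pm\,p\Bigl(\sum_\sigma\bar\chi(\sigma)\,\sigma\exp^*_{\omega_E}(z_n)\Bigr)\Bigl(\sum_\sigma\chi(\sigma)\sigma\xi\Bigr).
\]
By (K2) and \eqref{eq:Theta}, $bz_n=\pm pP_p\Theta_n$. Hence $\cE\Theta_n\sim by_n=\lambda_nb\Delta_n=\lambda_n\det B$.

Let $M$ be the $p$-adic completion of $\bigoplus_{q\mid Npn}E(F_q)$, so that $M/Re=\bigoplus Q_q$. The complex $D=\bigoplus_{q\mid Npn}\RG(F_q,T)$ has no cohomology below degree $1$, so the Kummer map defines a morphism $M[-1]\to D$. Write $(-)^*=\mathbf R\Hom_{\Z_p}(-,\Z_p)$. By local duality, $b$ factors as
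\[
\RG(U_n,T\otimes R)\to D\cong D^*[-2]\to M^*[-1]\to(Re)^*[-1]=R[-1].
\]
The fibre of the composite is the complex given by $B$, and the fibre of the last arrow is $(M/Re)^\vee[-2]$. Comparing the two triangles gives a commutative diagram with exact rows
\[
\begin{array}{ccccccc}
R&\to&\coker B&\to&\rH^2(U_n,T\otimes R)&\to&0\\
\|&&\downarrow&&\downarrow\\
R&\to&(M/Re)^\vee&\to&(M_{\rm tors})^\vee&\to&0.
\end{array}
\]
Here $(M_{\rm tors})^\vee=\rH^2(D)$, and the right vertical map is localization. It is onto by Poitou--Tate duality, as $E(F)[p]=0$. So the middle map is onto.
\end{proof}

\begin{prop}\label{prop:lower}
For every $n\in\cN$, we have $\Theta_n=\delta_nX_n$ in $\bar R$, and $\delta_n$ is a multiple of $\lambda(\one)\Tam$ in $\Z_p/I_n$.
\end{prop}

\begin{proof}
We compute the zeroth Fitting ideals of the modules $Q_q^\vee$. For $\ell\mid n$, the module $Q_\ell^\vee=\rH^2(\Q_\ell,T\otimes R)$ is the cokernel of $1-\Fr_\ell$ on $T(-1)\otimes R/(X_\ell)$. So $\Fitt_0(Q_\ell^\vee)\subset(X_\ell,P_\ell)$.

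For $q\mid Np$, we claim that the filtration $E_1\subset E_0\subset E$ gives an exact sequence
\begin{equation}\label{eq:local}
0\to R/(c_q,\sigma_q-1)\to Q_q^\vee\to R/(qP_q)\to0 .
\end{equation}
The extension $F/\Q$ has odd degree and is unramified at $q$, so it does not change the reduction type. As $p>3$, the component groups have trivial $p$-part unless the reduction is split multiplicative. In that case they are cyclic of order $c_q$, with trivial Frobenius action. This gives the left term. The right term is the dual of the $p$-part of $\widetilde E_{\rm ns}(\mathcal O_F/q)$, and there are three cases.
\begin{itemize}
\item If $q\neq p$ is multiplicative, or $q=p$ is good ordinary, then $\widetilde E_{\rm ns}(\overline{\bF}_q)[p^\infty]\cong\Q_p/\Z_p$. Frobenius acts by $\alpha=a_qq$, or by the unit root $\alpha$ of $x^2-a_px+p$, respectively. The dual is $R/(\sigma_q^{-1}-\alpha)$, and $\sigma_q^{-1}-\alpha\sim qP_q$.
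\item If $q=p$ is additive, the group is $\mathcal O_F/p\cong R/(p)$, and $pP_p=p$.
\item Otherwise the $p$-part is trivial and $qP_q$ is a unit.
\end{itemize}
This proves \eqref{eq:local}. Since $qP_q$ is a non-zero-divisor, $Q_q^\vee$ has two generators and the three relations $(c_q,0)$, $(\sigma_q-1,0)$, $(*,qP_q)$. So $\Fitt_0(Q_q^\vee)=qP_q\cdot(c_q,\sigma_q-1)$.

By Lemma~\ref{lem:B}, $\det B$ lies in the product of all these ideals. Cancelling $\cE$, we obtain
\[
\Theta_n\in\lambda_n\prod_{q\mid Np}(c_q,\sigma_q-1)\prod_{\ell\mid n}(X_\ell,P_\ell).
\]
By Theorem~\ref{thm:int} we have $\lambda_n\in R$, so we may pass to $\bar R$. There the last product lies in $J^r=(X_n)$, on which $R$ acts through $\one$. Hence $\Theta_n$ is a $\Z_p$-multiple of $\lambda(\one)\Tam X_n$ in $\bar R$. Its coefficient of $X_n$ is $\delta_n$.
\end{proof}

\begin{prop}\label{prop:upper}
Suppose that $\lambda(\one)\neq0$, and let $k>\ord_p\bigl(\lambda(\one)\,\cE(\one)\,\Tam\bigr)$. If $n$ is a product of distinct primes in $\cL_k$ with $\Sel^{(n)}(E[p^k])=0$, then $\sM(n)\leq\ord_p(\lambda(\one)\Tam)$.
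\end{prop}

\begin{proof}
For $\ell\mid n$ the matrix $1-\Fr_\ell$ now has a unit entry, so $\rH^2(\Q_\ell,T\otimes R)\cong R/(X_\ell,P_\ell)$. We saw in Lemma~\ref{lem:B} that localization maps $\coker A$ onto the sum of these nonzero modules. By Nakayama's lemma this map lifts to a surjection $R^d\to R^r$, which we may take to be the projection to the first $r$ coordinates. The row of $A$ corresponding to $\ell$ then has the form $X_\ell w_\ell+P_\ell w'_\ell$.

Replace these $r$ rows of $B$ by the rows $w_\ell$, apply $\one$, and reduce modulo $p^k$. Call the resulting matrix $B_0$. Since $P_\ell\in J^2$ and $J^{r+1}=0$, we have $\det B=X_n\det B_0$ in $\bar R/p^k$. By the Smith normal form, $\det B_0\sim\#\ker B_0$ in $\Z/p^k$. So Lemma~\ref{lem:B} and Proposition~\ref{prop:lower} give
\begin{equation}\label{eq:count}
\cE(\one)\,\delta_n\sim\lambda(\one)\,\#\ker B_0\quad\text{in }\Z/p^k .
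\end{equation}

We now identify $\ker B_0$. The rows of $A$ that were replaced vanish over $\Z/p^k$, so the remaining rows of $A$ cut out $\rH^1(U_n,E[p^k])$. Let $c$ lie in this group. By \eqref{eq:bock}, $\pm w_\ell c$ is the localization of $\psi_\ell\cup c$ at $\ell$. By \eqref{eq:cup}, it vanishes exactly when $c$ is transverse at $\ell$. Lastly, $bc$ is the Tate pairing of $c$ with the trace of $e$. This trace has logarithm $\pm p$, so it generates $E_1(\Q_p)$.

Thus $\ker B_0$ consists of the classes in $\rH^1(U_n,E[p^k])$ that are transverse at each $\ell\mid n$ and orthogonal to $E_1(\Q_p)$. For $q\neq p$ the group $E_1(\Q_q)$ is $p$-divisible, and each Kummer image is its own annihilator. So the Tate pairings give an exact sequence
\[
0\to\Sel^{(n)}(E[p^k])\to\ker B_0\to\bigoplus_{q\mid Np}\bigl(E(\Q_q)/E_1(\Q_q)\bigr)^\vee .
\]
By \eqref{eq:index}, $\#\ker B_0$ divides $\cE(\one)\Tam$. The right side of \eqref{eq:count} therefore has valuation at most $\ord_p(\lambda(\one)\cE(\one)\Tam)$, which is less than $k$. The left side has the same valuation, and the claim follows.
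\end{proof}

\subsection{Proof of Theorems~\ref{thmA} and \ref{thmB}}

Theorem~\ref{thm:int} with $n=1$ gives $\lambda\in\Lambda$. Proposition~\ref{prop:lower} gives $\sM_r\geq\ord_p(\lambda(\one)\Tam)$ for all $r$. If $\lambda(\one)=0$, this proves Theorem~\ref{thmB}.

Otherwise, fix $k$ as in Proposition~\ref{prop:upper}; the bound on $k$ does not depend on $n$, by \eqref{eq:index}. That proposition and Lemma~\ref{lem:kill} show that $\sM_r=\ord_p(\lambda(\one)\Tam)$ for $r=s,s+2,\dots$. In particular $\sM_s$ is finite, so $(-1)^s=\epsilon$, and these $r$ compute the limit $\sM_\infty(\boldsymbol\delta)$. This proves Theorem~\ref{thmB}.

Finally, $\Lambda$ is local, so $\lambda\in\Lambda^\times$ if and only if $\ord_p\lambda(\one)=0$. Theorem~\ref{thmA} follows. \qed

\end{document}
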